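\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HF}{\mathsf{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Br}{\mathrm{Br}}

\title[On Dendrite Rearrangement Groups]{On Simplicity, Finiteness and Homology of Dendrite Rearrangement Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Tarocchi's Thompson-like groups $G_n$, which act on the Wa\.zewski dendrites.
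For every $n \geq 3$ we prove that the commutator subgroup of $G_n$ is simple, $2$-generated and of type $F_\infty$.
It was previously known to be finitely generated, and to be simple when $n \geq 4$.
We also determine the integral homology of $G_n$ in all degrees, as a sum indexed by finite trees, and the rational homology of its commutator subgroup.
Unlike those of Thompson's groups, the Betti numbers grow exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F$, $T$ and $V$ have type $F_\infty$, that is, they have classifying spaces with finitely many cells in each dimension \cite{BG84,Bro87}.
The last two are simple, whereas $F$ has a simple commutator subgroup that is not even finitely generated.
The homology of all three is known: $F$ and $T$ have bounded Betti numbers \cite{BG84,GS87} and $V$ is acyclic \cite{SW19}.

Belk and Forrest \cite{BF19} placed these groups in the larger family of rearrangement groups of fractals.
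In \cite{Tar23}, Tarocchi studied a rearrangement group $G_n$ of the Wa\.zewski dendrite $D_n$ for each $n \geq 3$.
His main theorem shows, among other things, that $G_n$ is finitely generated with abelianization $\Z_2 \oplus \Z$, that its commutator subgroup $G_n'$ is finitely generated, and that $G_n'$ is simple if $n \geq 4$.
The simplicity of $G_3'$ is asked as \cite[Question 6.8]{Tar23} and is also left open in \cite{Tar24}.
Perego and Tarocchi \cite{PT24} later proved that $G_n$ has type $F_\infty$.
As $F$ illustrates, this property need not pass to a commutator subgroup of infinite index, and to our knowledge it was not known whether any $G_n'$ is finitely presented.

After collecting the necessary background in Section~\ref{sec:background}, we prove the following statement, in which $b_m$ denotes the $m$-th rational Betti number.

\begin{maintheorem}
Let $n \geq 3$.
\begin{enumerate}
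\item The group $G_n'$ is simple and lies in every non-trivial normal subgroup of $G_n$ (Section~\ref{sec:simple}).
\item Every non-trivial normal subgroup of $G_n$, and in particular $G_n'$, has type $F_\infty$ and is generated by two elements (Section~\ref{sec:finite}).
\item The integral homology of $G_n$ is a direct sum, indexed by finite colored trees $T$, of the homology of $\Aut(T)$ with coefficients in an explicit chain complex.
In particular, $H_2(G_n;\Z)$ is $\Z_2^5$ if $n=3$ and $\Z_2^6$ if $n \geq 4$ (Section~\ref{sec:homology}).
\item The group $G_n$ acts trivially on $H_*(G_n';\Q)$, so that $b_m(G_n) = b_m(G_n') + b_{m-1}(G_n')$.
The numbers $b_m(G_n)$ grow exponentially in $m$, and the Betti numbers distinguish the simple groups $G_n'$ from one another (Section~\ref{sec:rational}).
\end{enumerate}
\end{maintheorem}

Simplicity is proved with the double commutator trick \cite{Eps70}, as in \cite{Tar23}, but we do not work with a specific generating set, and this removes the difficulty at $n=3$.
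For the finiteness properties, the key fact is that the stabilizer of many branch points is virtually a direct product of many groups, each of which maps onto $G_n/G_n'$.
Passing from stabilizers to the whole group in this way is familiar from the theory of $\Sigma$-invariants (see \cite{MMV98}).
The two generators come from an embedding trick of B.~H.~Neumann and H.~Neumann \cite{NN59}; a related result for vigorous groups acting on the Cantor space is proved in \cite{BEH20}.
The homology computation builds on the one for $F$ due to Brown and Stein \cite{Bro06,Ste92}: we place a copy of their chain complex on each edge of a finite tree.
We do not determine the integral homology of $G_n'$ (see Question~\ref{qst}).

\section{Background on Dendrite Rearrangement Groups}
\label{sec:background}

In this Section we recall the definition of $G_n$ and set up the cube complex on which it acts.
From now on we fix $n \geq 3$ and write $G = G_n$ and $D = D_n$.
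Groups act on the left, $[a,b] = aba^{-1}b^{-1}$, and $K'$ is the commutator subgroup of $K$.

\subsection{The Dendrite and its Rearrangements}

We refer to \cite[Sections 2 and 3]{Tar23} for the facts in this Subsection.
Expanding a directed edge named $w$ means replacing it with a star whose edges $w1, \dots, wn$ point away from its center, where the tips of $w1$ and $wn$ are the initial and terminal vertices of $w$.
An \textbf{expansion} is a tree obtained by finitely many such moves from a single edge named by the empty word.

The dendrite $D$ is a quotient of $\{1,\dots,n\}^{\mathbb{N}}$, and we write $\llbracket \alpha \rrbracket$ for the point with address $\alpha$.
For a finite word $w$, the map $\kappa_w \colon \llbracket \alpha \rrbracket \mapsto \llbracket w\alpha \rrbracket$ is a homeomorphism from $D$ onto the \textbf{cell} $C(w)$.
If $q_- = \llbracket 1\bar{n} \rrbracket$ and $q_+ = \llbracket \bar{n} \rrbracket$, then the vertices of the edge $w$ are the points $\kappa_w(q_-)$ and $\kappa_w(q_+)$.
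The cells of an expansion cover $D$ and meet only at common vertices.
The group $G$ consists of the homeomorphisms of $D$ that restrict to a \textbf{canonical} map $\kappa_{w'}\kappa_w^{-1}$ on each cell $C(w)$ of some expansion.

The vertices of degree $n$ of the expansions form the set $\Br$ of \textbf{branch points}, which is dense in every arc.
The leaves are the \textbf{rational endpoints}.
We denote by $p_0$ the branch point common to $C(1), \dots, C(n)$.
A \textbf{branch} with \textbf{root} $p \in \Br$ is one of the $n$ components of $D \setminus \{p\}$.
Every non-empty open set contains a branch.
For a branch $U$, let $B_U$ be the subgroup of the elements of $G$ that are the identity outside $U$.

Suppose that $g \in G$ preserves a component of the complement of a finite subset of $\Br$ and fixes its boundary points.
Then the restriction of $g$ to this component, extended by the identity, also belongs to $G$, because the closure of the component is a finite union of cells.

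Finally, let $\ell(w)$ be the number of letters $n$ at the end of $w$, never counting the first letter of $w$.
If $g$ maps a small cell $C(w)$ containing a rational endpoint $q$ canonically onto $C(w')$, put $\partial_q(g) = \ell(w) - \ell(w')$.
By \cite[Theorem 6.1]{Tar23} we have $G/G' \cong \Z_2 \oplus \Z$, and the projection onto $\Z$ is the \textbf{endpoint derivative} $\Delta = \sum_q \partial_q$.

\subsection{Tilings}

Let $\varphi \in G$ be the involution defined by $\varphi\kappa_1 = \kappa_n$, $\varphi\kappa_n = \kappa_1$ and $\varphi\kappa_i = \kappa_i$ for $1<i<n$.
It exchanges $q_-$ and $q_+$.
We use it to forget the directions of edges, in the spirit of \cite{Tar23,PT24}.

\begin{definition}
A \textbf{tile} is a pair $[f] = \{f, f\varphi\}$, where $f = g\kappa_w$ for some $g \in G$ and some word $w$.
Its \textbf{ends} are the points $f(q_\pm)$ and its \textbf{children} are $[f\kappa_1], \dots, [f\kappa_n]$.
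The \textbf{side children} are $[f\kappa_2], \dots, [f\kappa_{n-1}]$, in this order.

A \textbf{standard tiling} is the set of the tiles $[\kappa_w]$, where $w$ runs over the edges of an expansion.
A \textbf{tiling} is a $G$-translate of a standard tiling.
\end{definition}

Neither the set of children nor the order of the side children depends on the representative $f$.
For a subset $S$ of a tiling $P$, let $P \triangleleft S$ be the tiling obtained by replacing each tile of $S$ with its children.
The tiles of $P$ are the edges of an undirected tree $\Gamma(P)$, whose vertices are their ends.
This tree is \textbf{regular}, by which we mean that it is finite and each vertex is either a leaf or an \textbf{internal} vertex of degree $n$.

\begin{lemma}
\label{lem:glue}
Every regular tree is isomorphic to $\Gamma(P)$ for some standard tiling $P$.
For any tilings $P$ and $Q$, every isomorphism $\Gamma(P) \to \Gamma(Q)$ is induced by a unique $g \in G$ with $gP = Q$.
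\end{lemma}

\begin{proof}
A regular tree with more than one edge has a vertex adjacent to at least $n-1$ leaves, so it arises by expanding an edge of a smaller one.
The first claim follows by induction.

For the second we may assume that $P$ and $Q$ are standard.
If $[\kappa_w]$ is to be sent to $[\kappa_{w'}]$, then $g$ must agree on $C(w)$ with $\kappa_{w'}\kappa_w^{-1}$ or with $\kappa_{w'}\varphi\kappa_w^{-1}$, and the images of the ends decide which.
These maps fit together to a homeomorphism that is canonical on each $C(wi)$.
\end{proof}

Consider an internal vertex $v$ of $\Gamma(P)$ and an ordered list of $n-2$ leaves adjacent to it.
Deleting these leaves and erasing $v$ produces a regular tree.
Thus, by Lemma~\ref{lem:glue}, $P = Q \triangleleft \{t\}$ for a tiling $Q$ and a tile $t$ whose children are the tiles at $v$ and whose side children end at the listed leaves.
These data determine $t = [f]$, since each $f\kappa_i$ is the representative of its tile that sends $q_-$ to $v$.
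We call the passage from $P$ to $Q$ a \textbf{contraction} with \textbf{center} $v$.

\subsection{Transitivity Properties}

For a finite set $S \subset \Br$, let $\widehat{S}$ be the set of medians of triples of points of $S$, repetitions allowed.
It is a finite subset of $\Br$ that contains $S$ and is closed under medians.
The next Lemma is a variant of \cite[Proposition 5.1 and Corollary 5.3]{Tar23}.

\begin{lemma}
\label{lem:median}
For every non-empty finite $S \subset \Br$ there is a tiling whose set of internal vertices is $\widehat{S}$.
Consequently, $G$ has finitely many orbits on $\Br^m$ for every $m$.
\end{lemma}

\begin{proof}
Start from a tiling whose internal vertices include $\widehat{S}$, and consider the subtree spanned by its internal vertices.
Every vertex of degree at least $3$ in this subtree is a median of three of its leaves.
So if the subtree has a vertex outside $\widehat{S}$, then it has one of degree at most $2$.
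Such a vertex is the center of a contraction, and we conclude by induction.
The last claim follows from Lemma~\ref{lem:glue} and $|\widehat{S}| \leq |S|^3$.
\end{proof}

\begin{lemma}
\label{lem:branches}
The following hold.
\begin{enumerate}
\item Two distinct branches with the same root are exchanged by an involution of $G$ that is the identity outside their union.
\item The closure of any non-dense subset of $D$ lies in a branch.
\item If $U$, $V$ and $W$ are branches with $\overline{U} \cup \overline{V} \subset W$, then $gU = V$ for some $g \in B_W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:glue} to a tiling whose only internal vertex is the root.
For (2), choose a branch $U$ that misses the closure and a branch point $p \in U$.
The set $D \setminus U$ is connected, so it lies in a branch with root $p$.

For (3), let $p$, $p'$ and $r$ be the roots of $U$, $V$ and $W$.
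Choose a branch point $r_0$ in the interior of the arc $[r,p] \cap [r,p']$.
One branch $W_0 \subset W$ with root $r_0$ contains $\overline{U} \cup \overline{V}$, and since $n \geq 3$ there is another branch $W_1 \subset W$ with root $r_0$.
Applying Lemma~\ref{lem:glue} to tilings with internal vertices $\{r_0,p\}$ and $\{r_0,p'\}$, we find $h \in G$ that fixes $r_0$ and maps $U$ to $V$.
After restricting it we may assume that $h \in B_{W_0}$.
If $\sigma$ exchanges $W_0$ and $W_1$ as in (1), then $g = [h,\sigma]$ is as required.
\end{proof}

\subsection{The Cube Complex}

Let $X$ be the cube complex with a cube $(P,S)$ for every tiling $P$ and every $S \subseteq P$, the vertices of this cube being the tilings $P \triangleleft S'$ for $S' \subseteq S$.
This is an undirected version of the complexes in \cite{Ste92,Far03,BF19}.
For $Z \subseteq \{q_-,q_+\}$, let $G_Z$ be the pointwise stabilizer of $Z$ in $G$ and let $X_Z$ be the subcomplex spanned by the tilings that have the points of $Z$ among their vertices.
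In particular $G_\varnothing = G$ and $X_\varnothing = X$.

\begin{lemma}
\label{lem:contractible}
The complex $X_Z$ is contractible.
\end{lemma}

\begin{proof}
Write $P \leq Q$ if every tile of $Q$ equals or descends from a tile of $P$, and let $X_{\geq P}$ be the subcomplex spanned by such $Q$.
Build $X_{\geq P}$ by adding its vertices in order of size.
Each $Q > P$ is attached along a non-empty simplex, since the expansions that can be undone within $X_{\geq P}$ can all be undone simultaneously.
Hence $X_{\geq P}$ is contractible.

Every tiling lies below a standard one, so any two tilings $P$ and $Q$ have a common upper bound.
Given two such bounds $R$ and $R'$, the tiles of $R \cup R'$ that do not properly descend from another one form a common upper bound that lies below both $R$ and $R'$.
Therefore there is a least upper bound $P \vee Q$, and $X_{\geq P} \cap X_{\geq Q} = X_{\geq P \vee Q}$.
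So $X_Z$ is covered by the subcomplexes $X_{\geq P}$ with $P \in X_Z$, all of whose finite intersections are contractible, and the nerve theorem applies.
\end{proof}

\subsection{A Copy of Thompson's Group \texorpdfstring{$F$}{F}}
\label{sub:F}

Identify the arc $[q_-,q_+]$ with $[0,1]$ so that $\kappa_1$, $\kappa_n$ and $\varphi$ act on it by $s \mapsto (1-s)/2$, $s \mapsto (1+s)/2$ and $s \mapsto 1-s$.
The \textbf{spine tiles} are the $[\kappa_w]$ with $w$ a word in $\{1,n\}$; they correspond to the standard dyadic intervals.
A standard tiling is \textbf{linear} if it is obtained by expanding only spine tiles.
Its tree is a path from $q_-$ to $q_+$ with an ordered list of $n-2$ \textbf{side leaves} at each internal vertex.

Given two linear tilings of the same size, a unique element of $G$ maps one to the other while fixing $q_\pm$ and preserving the order of the side leaves.
These elements form a subgroup that acts faithfully on $[0,1]$ as Thompson's group, and we denote it by $F$.
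It is normalized by $\varphi$.
For a tile $e = [f]$ we can thus define $F_e = fFf^{-1}$, extended by the identity outside $f(D)$.
Note that $F_{[\kappa_1]} \times F_{[\kappa_n]} \leq F$.

The $F$-translates of the cubes $(P,S)$, with $P$ linear and $S$ a set of spine tiles, form a subcomplex $X_F \subset X$.
This is Stein's contractible free $F$-complex, for which we quote the following facts from \cite[Section 3 and Theorems 4.1 and 5.1]{Bro06}.
The cubes of $X_F/F$ correspond to non-empty words in two letters: reading along the spine, write $y$ for a tile in $S$ and $x$ for any other.
The chain complex of $X_F/F$ is the free non-unital differential graded ring
\[ A \text{ generated by } x \text{ and } y, \qquad \deg x = 0, \quad \deg y = 1, \quad \partial y = x^2 - x. \]
If $z = xy-yx$, then $H_m(F) = H_m(A)$ is free abelian with basis $z^m, z^m x$ for $m \geq 1$, and $xz = z - zx$ in homology.
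The ring $H^*(F;\Q)$ is the tensor product of an exterior algebra on two generators of degree $1$ and a polynomial algebra on one generator of degree $2$.

The involution $\varphi$ acts on $A$ by reversing words, with the sign $(-1)^{m(m-1)/2}$ in degree $m$.
It therefore sends $z^m$ to $\epsilon z^m$ and $z^m x$ to $\epsilon x z^m$, where $\epsilon = (-1)^{m(m+1)/2}$.
We deduce that
\begin{equation}
\label{eq:flip}
\begin{gathered}
H_m(F) \cong \Z[\langle\varphi\rangle] \text{ if } m \text{ is odd},\\
\varphi \text{ acts on } H_m(F) \text{ as } (-1)^{m/2} \text{ if } m \text{ is even}.
\end{gathered}
\end{equation}

\section{Simplicity of the Commutator Subgroup}
\label{sec:simple}

In this Section we prove part (1) of the Main Theorem.
We first describe $G'$ in terms of the groups $B_U$.

\begin{lemma}
\label{lem:M}
The group $G'$ is generated by the subgroups $B_U'$ and is transitive on the set of branches.
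Moreover, $G = G'B_U$ for every branch $U$.
\end{lemma}

\begin{proof}
Let $M$ be the subgroup generated by all the $B_U'$, which is normal in $G$.
Let $U$ and $V$ be branches.
Among three pairwise disjoint branches, at most one has dense union with $U$ and at most one has dense union with $V$.
So there is a branch $U_0$ such that neither $U \cup U_0$ nor $V \cup U_0$ is dense.
By parts (2) and (3) of Lemma~\ref{lem:branches}, $U$, $U_0$ and $V$ lie in the same $M$-orbit.
Hence $M$ is transitive on branches, and thus on branch points.

Next, we show that the groups $B_U$ generate $G$.
Given $g \in G$, we can multiply it by an element of $M$ so that it fixes $p_0$, and then by involutions from Lemma~\ref{lem:branches}(1) so that it preserves every branch with root $p_0$.
It is then the product of its restrictions to these branches.
Each of the involutions fixes a third branch pointwise, so it lies in some $B_U$ by Lemma~\ref{lem:branches}(2).

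The groups $B_U$ are conjugate under $M$, so they all have the same image in $G/M$.
This image is abelian, and it is the whole of $G/M$ by the previous paragraph.
Therefore $M = G'$ and $G = G'B_U$.
\end{proof}

\begin{theorem}
\label{thm:simple}
For every $n \geq 3$, each non-trivial subgroup of $G_n$ that is normalized by $G_n'$ contains $G_n'$.
In particular, $G_n'$ is simple.
\end{theorem}

\begin{proof}
Let $L$ be either $G$ or $G'$, and let $N \neq 1$ be a subgroup of $G$ normalized by $L$.
We claim that $(L \cap B_U)' \leq N$ for every branch $U$.
Pick $1 \neq f \in N$ and a branch $U$ with $fU \cap U = \varnothing$.
For $a, b \in L \cap B_U$, the element $[a,f] \in N$ is the product of $a$ and an element of $B_{fU}$, so $[a,b] = [[a,f],b] \in N$.
This proves the claim for one branch, and Lemma~\ref{lem:M} extends it to all branches.

Let $M_2$ be the normal subgroup of $G$ generated by the groups $B_U''$.
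It is non-trivial, because $B_U$ contains a copy of $F$.
The claim for $L = G$ and $N = M_2$, together with Lemma~\ref{lem:M}, shows that $M_2 = G'$.
The claim for $L = G'$ shows that every non-trivial subgroup normalized by $G'$ contains $M_2$.
\end{proof}

\section{Finiteness Properties of Normal Subgroups}
\label{sec:finite}

In this Section we prove part (2) of the Main Theorem, starting from the finiteness properties of the groups $G_Z$.

\subsection{Stabilizers of Endpoints}

For $Z = \varnothing$ the next Proposition is due to Perego and Tarocchi \cite{PT24}.
The proof follows the method of \cite[Section 4]{BF19} and \cite{PT24}.

\begin{proposition}
\label{prop:GZ}
For every $Z \subseteq \{q_-,q_+\}$, the group $G_Z$ has type $F_\infty$.
\end{proposition}

\begin{proof}
Filter the contractible complex $X_Z$ by the number $h$ of internal vertices of a tiling.
By Lemma~\ref{lem:glue}, $G_Z$ acts with finite stabilizers and with finitely many orbits of cubes in each sublevel complex.
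By Brown's criterion \cite{Bro87} and the Morse lemma \cite{BB97}, it suffices to show that the connectivity of the descending link of $P$ tends to infinity with $h = h(P)$.

The vertices of this link are the contractions of $P$ that delete no point of $Z$.
A set of them spans a simplex exactly when their centers are pairwise at distance at least $2$ in $\Gamma(P)$, so the link is a flag complex.
At least $h/2$ internal vertices have at most two internal neighbors, so at least $h/2 - 2$ vertices occur as centers.
Since degrees are bounded, for any $r$ and all large $h$ we can choose $r$ contractions whose centers are pairwise at distance at least $3$.

The closed stars of these $r$ vertices have contractible union, because each intersection of them is the star of a simplex.
Every center is within distance $1$ of at most one chosen center, so every simplex with fewer than $r$ vertices lies in one of the stars.
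Hence the link is $(r-3)$-connected.
\end{proof}

For a tile $t = [f]$, let $R_t$ be the subgroup of the elements of $G$ that are the identity outside $f(D)$.
Conjugation by $f$ identifies $R_t$ with $G_Z$, where $Z$ consists of those $q_\pm$ that $f$ sends to branch points.
Thus every $R_t$ has type $F_\infty$.
In particular, so does every $B_U$.

\subsection{Normal Subgroups Have Type \texorpdfstring{$F_\infty$}{F-infinity}}

For $k \geq 1$, let $Y_k$ be the simplicial complex whose vertices are the $k$-element subsets of $\Br$ and in which every finite set of vertices spans a simplex.
It is contractible, and by Lemma~\ref{lem:median} it has finitely many $G$-orbits of simplices in each dimension.

\begin{lemma}
\label{lem:product}
The stabilizer $G_\sigma$ of a simplex $\sigma$ of $Y_k$ has a finite-index subgroup $R_1 \times \dots \times R_m$ that fixes $\sigma$ pointwise, where $m \geq k$ and each $R_i$ has type $F_\infty$ and satisfies $G = G'R_i$.
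\end{lemma}

\begin{proof}
Let $S \subset \Br$ be the union of the vertices of $\sigma$, and let $P$ be a tiling whose set of internal vertices is $\widehat{S}$.
Then $|P| \geq |S| \geq k$.
The group $G_\sigma$ permutes $\widehat{S}$ and the components of $D \setminus \widehat{S}$, whose closures are the images of the tiles of $P$.
The subgroup that fixes $\widehat{S}$ pointwise and preserves each component is $\prod_{t \in P} R_t$.
Each $R_t$ contains some $B_U$, so $G = G'R_t$ by Lemma~\ref{lem:M}.
\end{proof}

We use two known results.
\begin{itemize}
\item[(a)] If a group acts on a contractible simplicial complex with finitely many orbits of simplices in each dimension and with stabilizers of type $F_m$, then it has type $F_m$ \cite{Bro87}.
\item[(b)] If $R_1, \dots, R_m$ have type $F_\infty$ and $\chi \colon R_1 \times \dots \times R_m \to \Z$ is non-zero on each factor, then $\ker\chi$ has type $F_{m-1}$.
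\end{itemize}
Statement (b) follows from Meinert's inequality (see \cite{Geh98,BG10}), by which a character of $H \times K$ whose restrictions are non-zero and lie in $\Sigma^i(H)$ and $\Sigma^j(K)$ lies in $\Sigma^{i+j+1}(H \times K)$.
Every non-zero character lies in $\Sigma^0$, so $\pm\chi \in \Sigma^{m-1}$.
This is equivalent to the conclusion of (b) by \cite{BR88,Ren88}.

\begin{theorem}
\label{thm:Finfty}
Every non-trivial normal subgroup of $G_n$ has type $F_\infty$.
\end{theorem}

\begin{proof}
Such a subgroup contains $G'$ by Theorem~\ref{thm:simple}.
Since $G/G' \cong \Z_2 \oplus \Z$, it has finite index either in $G$ or in $N = \ker\Delta$.
By Proposition~\ref{prop:GZ}, we only need to consider $N$.

For every simplex $\sigma$ of $Y_k$, Lemma~\ref{lem:product} gives $G = NG_\sigma$, so $N$ and $G$ have the same orbits of simplices.
The same Lemma and (b) show that $N \cap G_\sigma$ has a finite-index subgroup of type $F_{k-1}$.
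By (a), $N$ has type $F_{k-1}$, and $k$ is arbitrary.
\end{proof}

\subsection{Generation by Two Elements}

Every subgroup of $\Z_2 \oplus \Z$ is $2$-generated, so the following result completes the proof of part (2).

\begin{theorem}
\label{thm:twogen}
Any two cosets $\xi, \eta \in G/G'$ contain elements $a \in \xi$ and $b \in \eta$ such that $G' \leq \langle a,b \rangle$.
\end{theorem}

\begin{proof}
Let $W = C(2) \setminus \{p_0\}$ and let $t \in F$ move every point of $(0,1)$ to the right.
By Lemma~\ref{lem:M} we can choose $a \in tB_W \cap \xi$.
It agrees with $t$ on $[q_-,q_+]$, so the branches $W_j = a^jW$, $j \in \Z$, are pairwise disjoint.
Let $V_j^\pm$ be the branch with root $a^jp_0$ that contains $q_\pm$.
Then $aV_j^\pm = V_{j+1}^\pm$, and $\bigcup_j V_j^\pm = D \setminus \{q_\mp\}$ is a nested union.
By compactness, every neighborhood of $q_\pm$ contains some $V_j^\pm$.

Use Lemma~\ref{lem:branches}(1) to choose involutions $\sigma_\pm$ exchanging $W$ and $V_0^\pm$.
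Let $U$ be a branch with $\overline{U} \subset W$ that contains $\sigma_-(q_-)$ and $\sigma_+(q_+)$.
There are involutions $\sigma_1, \sigma_2 \in B_W$ such that $U$, $\sigma_1U$ and $\sigma_2U$ are pairwise disjoint.
Indeed, let $\sigma_1$ exchange $U$ with another branch in $W$ having the same root, and let $\sigma_2$ do the same for a branch that contains $U \cup \sigma_1U$ and has closure in $W$.

Let $h_1, \dots, h_r$ generate $B_U$ and list the elements $h_i\sigma_1$ and $h_i\sigma_2$ as $c_1, \dots, c_{2r}$.
Put $m = 2^{2r}+1$ and
\[ b = \sigma_- \cdot a^m\sigma_+a^{-m} \cdot \prod_{j=0}^{2r} a^{2^j} c_j a^{-2^j}, \]
where $c_0 \in B_W$ is chosen, again by Lemma~\ref{lem:M}, so that $b \in \eta$.
The factors of $b$ have pairwise disjoint supports.
Let $K = \langle a,b \rangle$.

The element $d_j = a^{-2^j}b^2a^{2^j} \in K$ agrees with $c_j^2$ on $W$ and is the identity outside $\bigcup_k W_{2^k-2^j}$.
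If $i \neq j$, then $2^k-2^i = 2^l-2^j$ forces $k=i$ and $l=j$, so $[d_i,d_j] = [c_i^2,c_j^2]$.
Now take $c_i = h\sigma_1$ and $c_j = h'\sigma_2$, with $h$ and $h'$ among the generators of $B_U$.
Then $c_i^2 = h \cdot \sigma_1h\sigma_1$ and $c_j^2 = h' \cdot \sigma_2h'\sigma_2$, so $[d_i,d_j] = [h,h']$.
Moreover, $d_i$ conjugates $B_U$ as $h$ does.
Thus $K$ contains the normal closure in $B_U$ of the commutators of its generators, which is $B_U'$.

The branch $bU$ contains $q_-$ and the branch $ba^mU$ contains $q_+$.
Conjugating by powers of $a$, we see that $K$ contains $B_V'$ for $V = V_j^\pm$ and all $j$.
By compactness of $\overline{V}$, it contains $B_V'$ for every branch $V$ that misses $q_-$ or $q_+$.

Suppose finally that $V$ contains both points.
Choose a branch $U_0$ whose closure is disjoint from $V$.
For large $j$ the closures of $U_0$ and $V_0^-$ lie in $V_j^-$, so Lemma~\ref{lem:branches}(3) gives $g \in K$ with $gU_0 = V_0^-$.
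Then $gV$ misses $q_-$, and hence $B_V' \leq K$.
By Lemma~\ref{lem:M}, $G' \leq K$.
\end{proof}

\section{Homology of Dendrite Rearrangement Groups}
\label{sec:homology}

In this Section we show that the homology of $G$ is assembled from that of certain subgroups $G_T$, each a finite extension of a power of $F$.
Coefficients are in $\Z$ unless otherwise stated.

\subsection{Shapes and their Subgroups}

For a group $K$, let $\mathcal{E}(K)$ be its normalized bar resolution.
For a chain complex $L$ of $K$-modules, $H_*(K;L)$ denotes the homology of $L \otimes_K \mathcal{E}(K)$.
The bar complex $C(K) = \Z \otimes_K \mathcal{E}(K)$ splits as $\Z \oplus \widetilde{C}(K)$, where $\widetilde{C}(K)$ is its part of positive degree.
Similarly, $A = \Z x \oplus \widetilde{A}$, where $\widetilde{A}$ is the kernel of the augmentation $A \to \Z$.

Suppose that $K$ permutes a finite set of indices $v$, preserving a function $u(v) \geq 0$, and write $C_v = C(\Sym(u(v)))$.
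Then $\bigotimes_v \mathcal{E}(\Sym(u(v))) \otimes \mathcal{E}(K)$ is a free resolution for $\prod_v \Sym(u(v)) \rtimes K$.
Hence, for every complex $L$ of $K$-modules in non-negative degrees,
\begin{equation}
\label{eq:wreath}
H_*\Big(\prod_v \Sym(u(v)) \rtimes K;\, L\Big) \cong H_*\Big(K;\, L \otimes \bigotimes_v C_v\Big).
\end{equation}
This is natural with respect to replacing $K$ by a subgroup and some of the symmetric groups by trivial groups.
Permutations of tensor factors always carry Koszul signs.

\begin{definition}
A \textbf{shape} is a finite tree $T$ with black and white vertices, in which the white vertices have degree $1$ and the black vertices have degree at most $n$.
A single black vertex is allowed.
A black vertex is \textbf{thin} if it has degree $1$ or $2$, and an edge is \textbf{white} if it has a white end.
\end{definition}

Let $T$ be a shape.
Attach an ordered list of $u(v) = n - \deg v$ new leaves to each black vertex $v$, and identify the resulting regular tree with $\Gamma(P_T)$ for a standard tiling $P_T$.
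The edges of $T$ are then tiles.
Using Lemma~\ref{lem:glue}, we obtain subgroups of $G$
\[ F_T = \prod_{e \in E(T)} F_e \qquad\text{and}\qquad G_T = \Big(F_T \times \prod_{v \text{ black}} \Sym(u(v))\Big) \rtimes \Aut(T). \]
Here $\Sym(u(v))$ permutes the new leaves at $v$, while $\Aut(T)$ consists of the color-preserving automorphisms and preserves the order of the new leaves.
Using any other tiling with the same tree gives conjugate subgroups.

Substituting cubes of $X_F$ for the tiles $e \in E(T)$ gives a $G_T$-invariant subcomplex $X_T \cong X_F^{E(T)}$ of $X$.
It is contractible, $F_T$ acts freely on it, and the chain complex of $X_T/F_T$ is $A^{\otimes E(T)}$.
By \eqref{eq:wreath},
\begin{equation}
\label{eq:GT}
H_*(G_T) \cong H_*(\Aut(T); L(T)), \qquad\text{where } L(T) = \bigotimes_{e} A \otimes \bigotimes_{v \text{ black}} C_v.
\end{equation}
To describe the action, orient the edges arbitrarily: an automorphism permutes the factors and applies $\varphi$ whenever it reverses an orientation.
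The complex $L(T)$ has the $\Aut(T)$-equivariant direct summand
\[ \widetilde{L}(T) = \bigotimes_{e \text{ white}} \widetilde{A} \;\otimes \bigotimes_{\text{other } e} A \;\otimes \bigotimes_{v \text{ thin}} \widetilde{C}_v \;\otimes \bigotimes_{\text{other black } v} C_v. \]

\subsection{The Decomposition}

\begin{theorem}
\label{thm:homology}
The inclusions $G_T \leq G_n$ induce an isomorphism
\[ \bigoplus_T H_*\big(\Aut(T); \widetilde{L}(T)\big) \longrightarrow H_*(G_n;\Z), \]
where $T$ runs over the isomorphism classes of shapes.
\end{theorem}

\begin{proof}
\emph{Step 1: the filtration.}
Define the \textbf{weight} of a cube $(P,S)$ as the number of internal vertices of $\Gamma(P)$ plus $2|S|$.
Proper faces have strictly smaller weight, so the cubes of weight at most $\nu$ form a $G$-subcomplex $X^\nu$.

The cubes of $X_T/F_T$ are the labelings $\lambda$ of the edges of $T$ by non-empty words in $x$ and $y$, written along the edges.
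The weight of $\lambda$ is the number of black vertices plus, for each label, its length minus one plus twice its number of letters $y$.
This filters $L(T)$ by subcomplexes $L(T)^\nu$.
The complex $\widetilde{A}$ has a basis consisting of the words that contain $y$ and the differences $x^j - x$ for $j \geq 2$.
So $\widetilde{L}(T)$ is a summand of $L(T)$ as a filtered complex, and its associated graded involves exactly those labelings in which no white edge is labeled $x$.
Call these labelings \textbf{admissible}.

The identification \eqref{eq:GT} applies equally to the equivariant homology of $X_T \cap X^\nu$.
We therefore have maps
\begin{align*}
\Theta^\nu &\colon \bigoplus_T H_*\big(\Aut(T); \widetilde{L}(T)^\nu\big) \to H_*^G(X^\nu),\\
\overline{\Theta}{}^\nu &\colon \bigoplus_T H_*\big(\Aut(T); \widetilde{L}(T)^\nu/\widetilde{L}(T)^{\nu-1}\big) \to H_*^G(X^\nu,X^{\nu-1})
\end{align*}
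that commute with the long exact sequences.
Since $X$ is contractible, the five lemma and a direct limit reduce the Theorem to showing that $\Theta^1$ and the maps $\overline{\Theta}{}^\nu$ with $\nu \geq 2$ are isomorphisms.

\emph{Step 2: weight at most one.}
The complex $X^1$ consists of two orbits of vertices, whose trees are the star and the single edge.
So $H_*^G(X^1) = H_*(\Sym(n)) \oplus H_*(\langle\varphi\rangle)$.
Only two shapes have $\widetilde{L}(T)^1 \neq 0$.
The single black vertex contributes $H_*(\Sym(n))$.
The edge with two white ends has $\widetilde{L}(T)^1 = \Z(x^2-x)$ and contributes $H_*(\langle\varphi\rangle)$.
If $i$ is the inclusion of $\langle\varphi\rangle$ in $\Sym(n)$, then $\Theta^1(a,b) = (a + i_*b, -b)$, which is an isomorphism.

\emph{Step 3: the target of $\overline{\Theta}{}^\nu$.}
Let $\nu \geq 2$.
By Lemma~\ref{lem:glue}, the orbits of cubes correspond to the isomorphism classes of pairs $(\Gamma,S)$, where $\Gamma$ is a regular tree and $S$ is a set of its edges, and the stabilizers are the groups $\Aut(\Gamma,S)$.
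Let $O_S$ be a copy of $\Z$ in degree $|S|$ on which automorphisms act by the sign of their permutation of $S$.
Then the target is the sum of the groups $H_*(\Aut(\Gamma,S);O_S)$ over the pairs of weight $\nu$.

Delete from $\Gamma$ every leaf whose edge is not in $S$, together with that edge.
Color the internal vertices of $\Gamma$ black and the remaining leaves white.
The result is a shape $\Lambda$, which has at least one edge because $\nu \geq 2$, and $(\Lambda,S)$ determines $(\Gamma,S)$.
Ordering the deleted leaves at each black vertex gives
\[ \Aut(\Gamma,S) = \prod_{v \text{ black}} \Sym(n - \deg_\Lambda v) \rtimes \Aut(\Lambda,S). \]
Two orderings differ by an element of the first factor, so they give the same identification in homology.
Apply \eqref{eq:wreath} and split $C_v = \Z \oplus \widetilde{C}_v$ at each thin vertex of $\Lambda$.
By Shapiro's lemma, the target becomes
\begin{equation}
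\label{eq:target}
\bigoplus_{(\Lambda,S,J)} H_*\Big(\Aut(\Lambda,S,J);\; O_S \otimes \bigotimes_{v \in J} \widetilde{C}_v \otimes \bigotimes_{\deg_\Lambda v \geq 3} C_v\Big),
\end{equation}
where $J$ is any set of thin vertices of $\Lambda$ and the triples are taken up to isomorphism.

\emph{Step 4: the source of $\overline{\Theta}{}^\nu$.}
By Step 1 and Shapiro's lemma, the source is
\begin{equation}
\label{eq:source}
\bigoplus_{(T,\lambda)} H_*\Big(\Aut(T,\lambda);\; O_\lambda \otimes \bigotimes_{v \text{ thin}} \widetilde{C}_v \otimes \bigotimes_{\deg_T v \geq 3} C_v\Big).
\end{equation}
The sum is over the isomorphism classes of shapes with an admissible labeling of weight $\nu$, and $O_\lambda$ is defined like $O_S$, using the occurrences of $y$.

Given $(T,\lambda)$, subdivide each edge into one edge per letter, with black subdivision vertices, and let $S$ be the set of edges labeled $y$.
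Delete each white vertex whose edge is now labeled $x$, together with that edge, and call the result $\Lambda$.
This is the shape that Step 3 associates with the cube $\lambda$.
No edge of $T$ disappears entirely: the label $x$ on a white edge is excluded by admissibility, and the label $xx$ on an edge with two white ends is excluded because $\nu \geq 2$.
So the black vertices of $T$ keep their degrees in $\Lambda$.
Let $J$ be the set of thin vertices of $T$.

Conversely, given $(\Lambda,S,J)$, attach a new edge with a white end to each black leaf of $\Lambda$ that is not in $J$.
Then erase all vertices of degree $2$ that are not in $J$, recording the merged edges as a word in $x$ and $y$.
At each white vertex the label either ends in $y$ or has length at least $2$, so the labeling is admissible.

These constructions are mutually inverse and respect isomorphisms.
They therefore match the summands of \eqref{eq:source} with those of \eqref{eq:target}, identifying both the groups and the coefficients.

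\emph{Step 5: the map.}
The stabilizer in $G_T$ of a cube of $X_T$ with labeling $\lambda$ is $\prod_v \Sym(u(v)) \rtimes \Aut(T,\lambda)$, where $v$ runs over the black vertices of $T$.
On the summand indexed by $(T,\lambda)$, the map $\overline{\Theta}{}^\nu$ is induced by the inclusion of this stabilizer in $\Aut(\Gamma,S)$.

We are free to choose the ordering in Step 3.
At the black vertices of $T$, use the order fixed in the definition of $G_T$.
At a subdivision vertex, list the side leaves in their order, followed by the deleted white vertex of $T$ if there is one.
Since $F$ and $\varphi$ preserve the order of side leaves, $\Aut(T,\lambda)$ preserves this ordering.
The inclusion of the stabilizer is thus the obvious inclusion of semidirect products.
By the naturality of \eqref{eq:wreath}, it maps the summand indexed by $(T,\lambda)$ isomorphically onto the one indexed by $(\Lambda,S,J)$.
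Hence $\overline{\Theta}{}^\nu$ is an isomorphism.
\end{proof}

\subsection{The Schur Multiplier}

The complexes $\widetilde{A}$ and $\widetilde{C}_v$ are free over $\Z$ and have no homology in degree $0$.
So a shape with at least two edges and with $r$ vertices of degree at most $2$ contributes only in degrees at least $r$, and $r \geq 3$.
In particular, only finitely many shapes contribute in each degree.
In degree $1$, the black vertex gives $\Z_2$ and the edge with two white ends gives $\Z$, which recovers the abelianization found in \cite{Tar23}.

\begin{corollary}
We have $H_2(G_3;\Z) \cong \Z_2^5$, and $H_2(G_n;\Z) \cong \Z_2^6$ for $n \geq 4$.
\end{corollary}

\begin{proof}
Only the four shapes with at most one edge contribute.
The black vertex gives $H_2(\Sym(n))$, which is trivial for $n=3$ and is $\Z_2$ otherwise.
The edge with two white ends gives $H_2(\langle\varphi\rangle;\widetilde{A})$.
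By \eqref{eq:flip} the module $H_1(F)$ is free, so this group is $H_2(F)_{\langle\varphi\rangle} = \Z_2^2$.
The edge with one white end gives $H_1(F) \otimes H_1(\Sym(n-1)) = \Z_2^2$.
The edge with two black ends gives the coinvariants of $H_1(\Sym(n-1))^{\otimes 2}$, which are $\Z_2$.
\end{proof}

\section{Rational Homology and the Commutator Subgroup}
\label{sec:rational}

In this Section we extract the Betti numbers of $G$ from Theorem~\ref{thm:homology} and show that they determine those of $G'$.

\subsection{Betti Numbers}

Let $\HF = H_*(F;\Q)$, which has dimension $1$ in degree $0$ and dimension $2$ in each positive degree.
Let $\mathcal{T}_n$ be the set of isomorphism classes of finite trees whose vertices have degrees in $\{1,3,4,\dots,n\}$.
For $T \in \mathcal{T}_n$, put
\[ \HF(T) = \bigotimes_{e \in E(T)} \HF_{(e)}, \qquad \HF_{(e)} = \begin{cases} \HF/\HF_0 & \text{if exactly one end of } e \text{ is a leaf},\\ \HF & \text{otherwise}. \end{cases} \]
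The group $\Aut(T)$ permutes the factors, and reversals of edges act as in \eqref{eq:flip}.

\begin{corollary}
\label{cor:rational}
$H_*(G_n;\Q) \cong \bigoplus_{T \in \mathcal{T}_n} \HF(T)_{\Aut(T)}$.
\end{corollary}

\begin{proof}
Over $\Q$ the complexes $\widetilde{C}_v$ are acyclic, so shapes with a thin vertex do not contribute.
The remaining shapes are the single black vertex and the trees of $\mathcal{T}_n$ with white leaves.
The former contributes $\Q$ in degree $0$, which we have included in the term of the single edge.
Now apply the K\"unneth formula and the exactness of rational coinvariants.
\end{proof}

For instance, in degrees $0$ to $4$ the single edge contributes the dimensions $1,1,0,1,2$.
The only other contributions in this range are in degree $4$, namely $2$ from the tripod and $1$ from the trivalent tree with four leaves.
So the Betti numbers of every $G_n$ begin with $1,1,0,1,5$.

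\begin{proposition}
\label{prop:betti}
There is a constant $c$ such that $2^{m-5} \leq b_m(G_n) \leq c^m$ for all $n \geq 3$ and $m \geq 5$.
Moreover, $b_m(G_n) \leq b_m(G_{n+1})$, with equality for $m < 2n$ and strict inequality for $m = 2n$.
\end{proposition}

\begin{proof}
A tree that contributes in degree $m \geq 5$ has at most $m$ leaves, hence fewer than $2m$ edges.
The number of such trees and the dimension of each $\HF(T)$ in degree $m$ are at most exponential in $m$.
This gives the upper bound.

Fix a homogeneous basis of $\HF$, with elements $\alpha, \beta$ in degree $1$ and an element $\gamma$ in degree $2$.
Take the trivalent tree with $m-1$ leaves whose trivalent vertices lie on a path, and label the edges of this path by the generator of $\HF_0$.
Label the two leaf edges at one end by $\alpha, \beta$, those at the other end by $\alpha, \gamma$, and each of the other $m-5$ leaf edges by $\alpha$ or $\beta$.
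Up to sign, these $2^{m-5}$ basis tensors lie in distinct free $\Aut(T)$-orbits of basis tensors.
They are thus independent in the coinvariants, which gives the lower bound.

The difference $b_m(G_{n+1}) - b_m(G_n)$ comes from the trees with a vertex $v$ of degree $n+1$.
In a basis tensor, each of the $n+1$ directions at $v$ contributes degree at least $2$, unless it is a single edge labeled $\alpha$ or $\beta$.
If two such edges have the same label, their transposition acts by $-1$ and the tensor vanishes in the coinvariants.
So surviving tensors have degree at least $2 + 2(n-1) = 2n$.
The star labeled $\alpha, \beta, \gamma, \dots, \gamma$ survives and has degree $2n$.
\end{proof}

\subsection{Rational Homology of the Commutator Subgroup}

We need two Lemmas about the homology of $G$.

\begin{lemma}
\label{lem:twisted}
If $\psi \colon G \to \CC^\times$ is a non-trivial character, then $H_*(G;\CC_\psi) = 0$.
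\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:product}, $\psi$ is non-trivial on each $R_i$, so $H_0(R_i;\CC_\psi) = 0$.
By the K\"unneth formula, $H_j(R_1 \times \dots \times R_m;\CC_\psi) = 0$ for $j<k$.
By transfer the same holds for $G_\sigma$, with coefficients further twisted by the orientation character of $\sigma$.
The spectral sequence of the action on $Y_k$ then gives $H_j(G;\CC_\psi) = 0$ for $j<k$, and $k$ is arbitrary.
\end{proof}

Let $\delta$ be the cap product with $\Delta \in H^1(G;\Q)$.
It is a differential of degree $-1$ on $H_*(G;\Q)$.

\begin{lemma}
\label{lem:exact}
The complex $(H_*(G;\Q),\delta)$ is exact.
\end{lemma}

\begin{proof}
For $r \geq 2$, let $\mathcal{F}_r$ be the sum of the images of the spaces $H_*(F_T;\Q) = \HF^{\otimes E(T)}$ over the trees $T \in \mathcal{T}_n$ with at most $r$ leaves.
By naturality it is a subcomplex.

Suppose that $T$ has $r \geq 3$ leaves and that $e$ is a leaf edge.
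Let $T' \in \mathcal{T}_n$ be obtained by deleting $e$ and erasing the vertex of degree $2$, if one is created.
The product of the factors of $F_T$ other than $F_e$ lies in a conjugate of $F_{T'}$.
When a vertex is erased, this is seen by contracting $P_T$ at that vertex and using $F_{[\kappa_1]} \times F_{[\kappa_n]} \leq F$.
So the tensors having a factor in $\HF_0$ on a leaf edge map into $\mathcal{F}_{r-1}$.
By induction, $\mathcal{F}_r$ is the sum of the terms of Corollary~\ref{cor:rational} with at most $r$ leaves.
Hence, as complexes, $\mathcal{F}_2 = \HF_{\langle\varphi\rangle}$ and
\[ \mathcal{F}_r/\mathcal{F}_{r-1} = \bigoplus_{T \text{ with } r \text{ leaves}} \HF(T)_{\Aut(T)} \qquad (r \geq 3), \]
where the factor $\HF_{(e)}$ carries the cap product with $\Delta|_{F_e}$.
It suffices to prove that these complexes are exact.

Recall that $P_T$ is standard.
An element of $F_e$ maps each side cell $C(wi)$, $1<i<n$, canonically to a cell $C(w'i)$.
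So its derivatives $\partial_q$ vanish except at the ends of $e$, where they are, up to sign, the logarithms of its slopes.
In particular, $\Delta|_{F_e} \neq 0$ when $e$ is a leaf edge.
By the description of $H^*(F;\Q)$ in Subsection~\ref{sub:F}, the cap product with a non-zero class of degree $1$ is exact on $\HF$.
Thus $\mathcal{F}_2$ is exact, and for a leaf edge the homology of $\HF/\HF_0$ is one-dimensional and concentrated in degree $1$.

A tree $T \in \mathcal{T}_n$ with at least three leaves has two leaves with a common neighbor.
By the K\"unneth formula, their transposition acts as $-1$ on the homology of $\HF(T)$.
Therefore $\HF(T)_{\Aut(T)}$ is exact.
\end{proof}

\begin{theorem}
\label{thm:commutator}
The group $G_n$ acts trivially on $H_*(G_n';\Q)$, and
\[ \sum_{m \geq 0} b_m(G_n')\,t^m = \frac{1}{1+t} \sum_{m \geq 0} b_m(G_n)\,t^m. \]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Finfty}, each $H_m(G';\CC)$ is a finite-dimensional representation of the abelian group $G/G'$, so it is a sum of generalized eigenspaces.
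Suppose that a non-trivial character $\psi$ occurs, and let $m$ be the least degree in which it does.
In the Lyndon--Hochschild--Serre spectral sequence with coefficients in $\CC_{\psi^{-1}}$, the rows below the $m$-th vanish and $E^2_{0,m} \neq 0$.
Hence $H_m(G;\CC_{\psi^{-1}}) \neq 0$, contradicting Lemma~\ref{lem:twisted}.

So $G/G'$ acts unipotently.
Its element of order $2$ then acts trivially, and $H_*(G';\Q) = H_*(N;\Q)$ for $N = \ker\Delta$.
Let $s$ generate $G/N$ and consider the Wang sequence, with rational coefficients,
\[ H_{m+1}(G) \xrightarrow{\ \partial\ } H_m(N) \xrightarrow{\ s-1\ } H_m(N) \xrightarrow{\ i\ } H_m(G) \xrightarrow{\ \partial\ } H_{m-1}(N), \]
in which $i\partial = \pm\delta$.
By Lemma~\ref{lem:exact},
\[ \operatorname{im} i \subseteq \ker\delta = \operatorname{im}\delta = i\big(\ker(s-1)\big). \]
Thus $H_m(N) = \ker(s-1) + \operatorname{im}(s-1)$, so $s-1$ and $(s-1)^2$ have the same image.
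As $s-1$ is nilpotent, it is zero.
The Wang sequence now gives $b_m(G) = b_m(G') + b_{m-1}(G')$.
\end{proof}

For example, the Betti numbers of every $G_n'$ begin with $1,0,0,1,4$.
Theorem~\ref{thm:commutator} and Proposition~\ref{prop:betti} give the following statement, which completes the proof of the Main Theorem.

\begin{corollary}
The sums $\sum_{j \leq m} b_j(G_n')$ grow exponentially in $m$.
If $n \neq k$, then $G_n'$ and $G_k'$ have different sequences of Betti numbers, so they are not isomorphic.
\end{corollary}

Our proof of Theorem~\ref{thm:commutator} uses rational coefficients in an essential way, and we leave the following open.

\begin{question}
\label{qst}
Does $G_n$ act trivially on $H_*(G_n';\Z)$?
What is the torsion in these homology groups?
\end{question}

\end{document}
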